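\documentclass{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\II}{\mathcal I}
\newcommand{\PP}{\mathsf P}
\newcommand{\dd}{\mathbf d}
\newcommand{\hdim}{\dim_{\mathrm H}}
\newcommand{\seg}[1]{\langle #1\rangle}

\begin{document}

\title[Consecutive vs single partial quotients for arbitrary functions]{Products of consecutive vs single partial quotients: the Hausdorff dimension for arbitrary growth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

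\begin{abstract}
Let $\FF(\Phi_1,\Phi_2)$ be the set of $x\in[0,1)$ whose partial quotients satisfy $a_n(x)a_{n+1}(x)\ge\Phi_1(n)$ infinitely often and $a_{n+1}(x)<\Phi_2(n)$ eventually. Hussain, Li and Shulga found its Hausdorff dimension when the growth exponents of $\Phi_2$ exist as limits, except in two critical cases. We determine the dimension for every pair of positive functions, and for products of any number of consecutive partial quotients. When $\Phi_2\to\infty$ the formula takes a simple explicit form, and we refine it to a zero--infinity law for the $s$-dimensional Hausdorff measure, $1/2<s<1$. In each of the two critical cases the possible dimensions fill an interval, which we identify.
\end{abstract}

\maketitle

\section{Introduction}

Let $T(x)=1/x-\lfloor 1/x\rfloor$ be the Gauss map. An irrational $x\in(0,1)$ has the continued fraction expansion $x=[a_1(x),a_2(x),\ldots]$, with partial quotients $a_n(x)=\lfloor 1/T^{n-1}(x)\rfloor$. Rational numbers are ignored throughout. For $\Phi:\N\to[1,\infty)$ and $m\in\N$, put
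\[
\EE_m(\Phi)=\{x\in[0,1): a_n(x)\cdots a_{n+m-1}(x)\ge\Phi(n)\text{ for infinitely many }n\}.
\]
The set $\EE_1(\Phi)$ is the subject of the Borel--Bernstein theorem, and the study of its dimension goes back to Good \cite{Good} and {\L}uczak \cite{Luczak}. Kleinbock and Wadleigh \cite{KW} linked products of two consecutive partial quotients to improvements of Dirichlet's theorem. The dimensions of these sets are expressed through the pressure function
\[
\PP(s)=\lim_{n\to\infty}\frac1n\log\sum_{a_1,\ldots,a_n\in\N}q(a_1,\ldots,a_n)^{-2s}\qquad(s>1/2),
\]
where $q(a_1,\ldots,a_n)$ is the denominator of $[a_1,\ldots,a_n]$.

\begin{theorem}[Wang--Wu \cite{WW}, Huang--Wu--Xu \cite{HWX}]\label{known}
Let $\log B=\liminf_{n\to\infty}\frac1n\log\Phi(n)$.
\begin{itemize}
\item[(i)] If $B<\infty$, then $\hdim\EE_1(\Phi)$ is the root $s_B$ of $\PP(s)=s\log B$, and $\hdim\EE_2(\Phi)$ is the root $s_0(B)$ of $\PP(s)=s^2\log B$.
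\item[(ii)] If $B=\infty$, then both dimensions equal $1/(1+b)$, where $\log b=\liminf_{n\to\infty}\frac1n\log\log\Phi(n)$.
\end{itemize}
\end{theorem}

This paper concerns the set
\[
\FF(\Phi_1,\Phi_2)=\left\{x\in[0,1):
\begin{aligned}
a_n(x)a_{n+1}(x)&\ge\Phi_1(n)\ \text{ for infinitely many }n,\\
a_{n+1}(x)&<\Phi_2(n)\ \text{ for all large }n
\end{aligned}\right\}.
\]
Bakhtawar, Bos and Hussain \cite{BBH} treated the case $\Phi_1=\Phi_2$. For two different functions the following is known.

\begin{theorem}[Hussain--Li--Shulga \cite{HLS}]\label{HLSthm}
Let $B_1,b_1$ be the exponents of $\Phi_1$ defined as in Theorem \ref{known}, and suppose that the limits
\[
\log B_2=\lim_{n\to\infty}\frac{\log\Phi_2(n)}n,\qquad \log b_2=\lim_{n\to\infty}\frac{\log\log\Phi_2(n)}n
\]
exist. Exclude the two critical cases
\begin{equation}\label{critical}
B_1=B_2^2<\infty,\qquad\text{and}\qquad B_1=B_2=\infty,\ \ b_1=b_2<\infty.
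\end{equation}
Write $s_0=s_0(B_1)$, and let $g_{B_1,B_2}$ be the root of $\PP(s)=s\log B_1-(1-s)\log B_2$. Then
\[
\hdim\FF(\Phi_1,\Phi_2)=\begin{cases}
s_0&\text{if }B_1<\infty,\ B_1^{s_0}\le B_2,\\
g_{B_1,B_2}&\text{if }B_1^{1/2}<B_2\le B_1^{s_0},\\
1/(1+b_1)&\text{if }B_1=B_2=\infty,\ b_1<b_2.
\end{cases}
\]
If $b_1=b_2=\infty$, the set is empty or has dimension zero. In the remaining cases it is empty.
\end{theorem}

For each case in \eqref{critical}, the paper \cite{HLS} gives one example in which the set is empty and one in which the dimension is $g_{B_1,B_2}$, respectively $1/(1+b_1)$. Hussain and Shulga \cite{HS} later studied a variant with longer products in both conditions, for $\Phi_i(n)=B_i^n$. Weighted products without the second condition were treated by Bakhtawar and Rams \cite{BR}, and large partial quotients at prescribed positions by Fang, Moreira and Zhang \cite{FMZ}. For thresholds depending on $q_n$ rather than on $n$, see Li, Wang and Xu \cite{LWX}.

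We remove all the hypotheses of Theorem \ref{HLSthm}. The growth exponents then no longer determine the answer. It also depends on how much room the bound $\Phi_2$ leaves for the product to reach $\Phi_1(n)$, and on the values of $\Phi_2$ far from the time $n$.

\subsection{Main results}
Let $\Phi_1,\Phi_2:\N\to(0,\infty)$. If $\Phi_2(n)\le1$ infinitely often, our set is empty. It does not change if we alter finitely many values of $\Phi_2$ or replace $\Phi_1$ by $\max\{1,\Phi_1\}$. So we assume, without loss of generality, that $\Phi_1\ge1$ and $\Phi_2>1$. Put
\[
M_1=1,\qquad M_{n+1}=\lceil\Phi_2(n)\rceil-1,
\]
so that the second condition says that $a_n(x)\le M_n$ for large $n$. Define
\begin{equation}\label{delta}
\delta_n=1-\frac{\Phi_1(n)}{M_nM_{n+1}},\qquad \NN=\{n\in\N:\delta_n\ge0\}.
\end{equation}
If $\NN$ is finite, then $\FF(\Phi_1,\Phi_2)$ is empty. Otherwise it contains $[M_1,M_2,\ldots]$. For $n\in\NN$ and $0<s<1$, let
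\begin{gather*}
\alpha_n=\max\{\delta_n,1/M_n\},\qquad \beta_n=\max\{\delta_n,1/M_{n+1}\},\\
W_n(s)=\min\left\{\frac1{\Phi_1(n)^{s^2}},\ \ \frac{\alpha_n^sM_{n+1}^s}{\Phi_1(n)^s},\ \ \frac{\alpha_n\beta_n^sM_n^{1-s}}{\Phi_1(n)^s}\right\}.
\end{gather*}
For $s>1/2$ put $\Gamma_n(s)=e^{n\PP(s)}$. For $s<1/2$, given a number $\Gamma>1$, put
\[
\Gamma_0(s)=\Gamma,\qquad \Gamma_n(s)=\min\left\{M_n^{1-2s}\,\Gamma_{n-1}(s),\ \Gamma_{n-1}(s)^{(1-s)/s}\right\}.
\]
We use the convention $\sup\emptyset=0$.

\begin{theorem}\label{explicit}
Suppose that $\Phi_2(n)\to\infty$ and that $\NN$ is infinite. Then, for every choice of $\Gamma>1$,
\[
\hdim\FF(\Phi_1,\Phi_2)=\sup\Big\{s\in(0,1)\setminus\{\tfrac12\}:\ \limsup_{n\in\NN}\Gamma_{n-1}(s)W_n(s)>0\Big\}.
\]
\end{theorem}

The assumption $\Phi_2\to\infty$ is dropped in Theorem \ref{general} below. For $s>1/2$ we can also find the Hausdorff measure. Let
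\[
\Sigma_n(s)=\sum_{a_1\le M_1,\ldots,a_n\le M_n}q(a_1,\ldots,a_n)^{-2s}.
\]

\begin{theorem}\label{measure}
Suppose that $\Phi_2(n)\to\infty$, and let $1/2<s<1$. Then
\[
\HH^s(\FF(\Phi_1,\Phi_2))=\begin{cases}
0&\text{if }\ \sum_{n\in\NN}\Sigma_{n-1}(s)W_n(s)<\infty,\\
\infty&\text{if }\ \sum_{n\in\NN}\Sigma_{n-1}(s)W_n(s)=\infty.
\end{cases}
\]
If $\sum_n\Phi_2(n)^{1-2s}<\infty$, then $\Sigma_{n-1}(s)$ may be replaced by $e^{n\PP(s)}$.
\end{theorem}

\begin{remark}
The first and third terms of $W_n$ produce the numbers $s_0$ and $g_{B_1,B_2}$ of Theorem \ref{HLSthm}. The second term gives a further branch. Take $1<C<B$ and $\Phi_1(n)=B^n$. Let $\Phi_2(n)=B^n$ for odd $n$ and $\Phi_2(n)=C^n$ for even $n$. Then $W_n(s)^{1/n}$ tends to $\min\{B^{-s^2},C^sB^{-s}\}$ along even $n$, and to $\min\{B^{-s^2},C^{1-s}B^{-s}\}$ along odd $n$. So the dimension is $\min\{s_0(B),s_{B/C}\}$. Taking $C$ close to $1$ shows that the limit $B_2$ in Theorem \ref{HLSthm} can be replaced neither by a lower nor by an upper limit.
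\end{remark}

The next two propositions describe the critical cases \eqref{critical}.

\begin{proposition}\label{Prop1}
Suppose that $\Phi_2(n)\to\infty$, that the limit $B_2=B<\infty$ exists, that $B_1=B^2$, and that $\NN$ is infinite. Define $\Delta\in[1,B]$ by $\log\Delta=\liminf_{n\in\NN}\frac1n\log(1/\alpha_n)$. Then $\hdim\FF(\Phi_1,\Phi_2)$ is the root of
\[
\PP(s)=(3s-1)\log B+(1+s)\log\Delta.
\]
For fixed $B>1$, the dimensions that occur are exactly the numbers in $[s_{B^4},\,g_{B^2,B}]$.
\end{proposition}

\begin{proposition}\label{Prop2}
Suppose that the limits $B_2,b_2$ exist, that $B_1=B_2=\infty$ and $b_1=b_2=b<\infty$, and that $\NN$ is infinite.
\begin{itemize}
\item[(i)] If $\log\Phi_2(n+1)/\log\Phi_2(n)\to b>1$, then
\[
\hdim\FF(\Phi_1,\Phi_2)=\frac{b-(b-1)\min\{\eta,1\}}{b(b+1)+(b-1)\min\{\eta,b\}},\qquad\text{where}\quad \eta=\liminf_{n\in\NN}\frac{\log(1/\delta_n)}{\log M_n}\in[0,\infty].
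\]
\item[(ii)] Without the extra assumption in (i), and for fixed $b\ge1$, the dimensions that occur are exactly the numbers in $[0,1/(1+b)]$.
\end{itemize}
\end{proposition}

We now state the general result, from which Theorem \ref{explicit} is deduced. Fix $m\ge1$ and let
\[
\FF_m(\Phi_1,\Phi_2)=\{x\in\EE_m(\Phi_1): a_{n+1}(x)<\Phi_2(n)\text{ for all large }n\},
\]
so that $\FF_2=\FF$. Define $\delta_n$ and $\NN$ by \eqref{delta}, with $M_n\cdots M_{n+m-1}$ in the denominator. Again the set is non-empty if and only if $\NN$ is infinite.

For $0<s<1$, $k\in\N$ and $z\ge1$, define $L_n=L_n(s;k,z)$ and $Z_n=Z_n(s;k,z)$ by $Z_{k-1}=z$ and
\begin{equation}\label{greedy}
L_n=\min\big\{M_n,\lceil Z_{n-1}^{1/s}\rceil\big\},\qquad Z_n=z\sum_{a_k\le L_k,\ldots,a_n\le L_n}q(a_k,\ldots,a_n)^{-2s}\qquad(n\ge k).
\end{equation}
Let
\[
R_k(s)=\inf\{z\ge1: Z_n(s;k,z)\ge1\text{ for all }n\ge k\}\in[1,\infty].
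\]
For $n\in\NN$, let $\TT_n$ be the finite non-empty set of $\dd=(d_0,\ldots,d_{m-1})\in\N^m$ with $d_i\le M_{n+i}$ for all $i$ and $d_0\cdots d_{m-1}\ge\Phi_1(n)$. For $\dd\in\TT_n$ write $N_i=\max\{1,\delta_nd_i\}$ and
\[
v_i(\dd,s)=\Big(\frac{N_i}{d_i^2}\Big)^s\prod_{l<i}\frac{N_l}{d_l^{2s}}\quad(0\le i<m),\qquad
v_m(\dd,s)=\frac1{R_{n+m}(s)}\prod_{l<m}\frac{N_l}{d_l^{2s}}.
\]
Finally, put $V_n(s)=\max_{\dd\in\TT_n}\min_{0\le i\le m}v_i(\dd,s)$.

\begin{theorem}\label{general}
Let $m\ge1$, and let $\Phi_1,\Phi_2$ be any functions for which $\FF_m(\Phi_1,\Phi_2)$ is non-empty. Then
\[
\hdim\FF_m(\Phi_1,\Phi_2)=\sup\Big\{s\in(0,1):\ \limsup_{n\in\NN}Z_{n-1}(s;1,z)V_n(s)>0\text{ for some }z\ge1\Big\}.
\]
\end{theorem}

Informally, $Z_{n-1}$ is the $s$-volume that can be accumulated before time $n$, and $1/V_n$ is the amount needed for a large product at time $n$. The latter includes a reserve $R_{n+m}$, needed to pass through later stretches on which $\Phi_2$ is small. The main step is Lemma \ref{catchup}. It shows that, after an arbitrarily small decrease of $s$, any amount exceeding the reserve grows back and overtakes the original sequence $Z_n$.

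Several ingredients have precedents. Stopping a cover at a partial quotient that is large compared with the past is the idea of \cite{Luczak}. Recursively chosen extremal sequences of partial quotients appear in Liao and Rams \cite{LR}, and partition sums with time-dependent alphabets in Rempe-Gillen and Urba\'nski \cite{RU}. Cantor sets with large partial quotients at sparse times are used in \cite{Good,WW}. When $\delta_n$ is bounded away from zero, $v_0,\ldots,v_{m-1}$ correspond to the covers in \cite{HLS,HS}. Spreading the mass over many times at each stage, as we do for Theorem \ref{measure}, is familiar from the mass transference principle \cite{BV}. We do not determine the Hausdorff measure at the critical exponent outside the setting of Theorem \ref{measure}.

Section \ref{S2} collects the tools. Theorems \ref{general}, \ref{explicit} and \ref{measure} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5} respectively, and the two propositions in Section \ref{S6}.

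\section{Preliminaries and auxiliary results}\label{S2}

Unless stated otherwise, the constants implied by $\ll$ and $\asymp$ may depend on $m,\Phi_1,\Phi_2$ and the exponents $r,s,t$, but not on $n$, $k$ or $z$.

\subsection{Hausdorff measure and dimension}
We write $|U|$ for the diameter of $U$. The Hausdorff content $\HH^s_\infty(E)$ is the infimum of $\sum|U_i|^s$ over all countable covers of $E$. It is countably subadditive and has the same null sets as $\HH^s$. In particular,
\begin{equation}\label{BC}
\sum_n\HH^s_\infty(E_n)<\infty\quad\Longrightarrow\quad\HH^s(\limsup E_n)=0.
\end{equation}
We also use the mass distribution principle \cite{Falconer}: if a probability measure $\nu$ carried by $X$ satisfies $\nu(U)\le C|U|^s$ for all sufficiently short open intervals $U$, then $\HH^s(X)\ge1/C$.

\subsection{Continued fractions}
For a word $w=(a_1,\ldots,a_n)$, let $\psi_w(y)=[a_1,\ldots,a_{n-1},a_n+y]$, and let $I(w)=\psi_w((0,1))$ be its cylinder. For the empty word, $\psi_w$ is the identity and $q(w)=1$. The following facts are standard \cite{Khi}:
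\begin{equation}\label{cf}
q(w)\ge2^{(n-1)/2},\qquad 1\le\frac{q(ww')}{q(w)q(w')}\le2,\qquad \frac1{4q(w)^2}\le|\psi_w'|\le\frac1{q(w)^2}\ \text{ on }[0,1].
\end{equation}
They give $\frac18\le a^2q(w)^2|I(wa)|\le1$ for $a\in\N$, and $\HH^s_\infty(\psi_w(E))\le q(w)^{-2s}\HH^s_\infty(E)$ for $E\subset[0,1]$.

A \emph{block of order $k$} is a set $\bigcup_{a\in A}I(wa)$, where $w$ has length $k-1$ and $A$ is a finite or infinite set of consecutive positive integers. Up to rational points, a block is an interval.

\begin{lemma}\label{blocks}
The irrational points of an open interval $U\subset(0,1)$ can be covered by at most two blocks of length at most $C|U|$, where $C$ is absolute.
\end{lemma}

\begin{proof}
Let $w$ be the longest word with $U\subset I(w)$, and let $A=\{a:I(wa)\cap U\neq\emptyset\}$. Then $\#A\ge2$. If $\#A\ge3$, then $U$ contains all the $I(wa)$, $a\in A$, except perhaps the extreme ones. Neighbouring cylinders $I(wa)$ and $I(w(a+1))$ have comparable lengths, so one block suffices.

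If $\#A=2$, then $U$ splits into two pieces. Each has the form $\psi_u((0,\varepsilon))$ or $\psi_u((1-\varepsilon,1))$, with $u=wa$ and $0<\varepsilon\le1$. A piece of the first form is covered by $\bigcup_{a\ge\lfloor1/\varepsilon\rfloor}I(ua)$. A piece of the second form is covered by $I(u)$ if $\varepsilon\ge1/2$, and otherwise it has the first form for the word $u1$. In each case \eqref{cf} gives the bound on the length.
\end{proof}

\subsection{Pressure function}
For $0<s\le1$ and non-empty $A_1,\ldots,A_j\subset\N$, put
\[
\Lambda_s(A_1,\ldots,A_j)=\sum_{w\in A_1\times\cdots\times A_j}q(w)^{-2s}.
\]
This is $1$ when $j=0$. Write $\seg L=\{1,\ldots,L\}$. By \eqref{cf}, for any two lists of sets $\mathbf A,\mathbf A'$, with $\mathbf A$ of length $j$,
\begin{gather}
\tfrac14\Lambda_s(\mathbf A)\Lambda_s(\mathbf A')\le\Lambda_s(\mathbf A,\mathbf A')\le\Lambda_s(\mathbf A)\Lambda_s(\mathbf A'),\label{mult}\\
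\Lambda_t(\mathbf A)\le2^{-(t-s)(j-1)}\Lambda_s(\mathbf A)\qquad(s<t).\label{expo}
\end{gather}

\begin{lemma}\label{raise}
Replace one entry $\seg L$ of a list $\mathbf A$ by $\seg{L'}$, where $L'\ge L$. Then $\Lambda_s(\mathbf A)$ is multiplied by a factor $\lambda\ge1$ such that
\[
\big|\log\lambda-(1-2s)\log(L'/L)\big|\le C_s\quad\text{if }s<\tfrac12,\qquad\quad \lambda\le1+C_sL^{1-2s}\quad\text{if }s>\tfrac12.
\]
Here $C_s$ depends only on $s$. For $s<1/2$ all sets are assumed finite. For $s>1/2$ we allow $L'=\infty$.
\end{lemma}

\begin{proof}
Use \eqref{mult} to split off the entry in question. This shows that $\lambda$ is within a factor $16$ of $\sum_{a\le L'}a^{-2s}/\sum_{a\le L}a^{-2s}$, and that $\lambda-1\le16\sum_{L<a\le L'}a^{-2s}$.
\end{proof}

The function $\PP$ is continuous and strictly decreasing on $(1/2,1]$. It satisfies $\PP(1)=0$ and $\PP(s)\to\infty$ as $s\downarrow1/2$. Moreover $\PP(s)=\sup_H\PP_H(s)$, where $\PP_H$ is defined like $\PP$ with all $a_i\le H$; see \cite{MU}. Together with \eqref{mult}, this gives
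\begin{equation}\label{press}
\tfrac1n\log\Lambda_s(\seg{L_1},\ldots,\seg{L_n})\to\PP(s)\qquad\text{if }L_n\to\infty\text{ and }s>1/2.
\end{equation}

\begin{lemma}\label{growth}
Let $M_n\to\infty$ and $0<s<1$. There are $H\in\N$, $\rho>1$ and $c\in(0,1)$ such that, with $M_i'=\min\{M_i,H\}$,
\[
\Lambda_s(\seg{M_k'},\ldots,\seg{M_n'})\ge c\rho^{\,n-k+1}\qquad(k\ge1,\ n\ge k-1).
\]
\end{lemma}

\begin{proof}
Since $\PP_H$ is decreasing in $s$, we can choose $H$ with $\rho=e^{\PP_H(s)}>1$. By submultiplicativity, the sum over $\seg H^j$ is at least $\rho^j$. Only finitely many $M_i'$ differ from $H$, so \eqref{mult} finishes the proof.
\end{proof}

\subsection{Mass distribution}
For a finite non-empty $A\subset\N$ put $\omega(A)=\#A/(\max A)^2\le1$. The next lemma is applied to a deterministic sequence in Section \ref{S3} and to a random one in Section \ref{S5}.

\begin{lemma}\label{mass}
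Let $0<s<1$. Let $(A_k)_{k\ge1}$ be a random sequence of finite non-empty subsets of $\N$, each taking finitely many values. Put
\[
\kappa_k=\Lambda_s(A_1,\ldots,A_{k-1})\,\omega(A_k)^s.
\]
Let $X$ be the set of $x$ such that, for every $k$, the event $\{a_i(x)\in A_i\text{ for all }i\le k\}$ has positive probability. Then, with an absolute constant $c>0$ and $c/0=\infty$,
\[
\HH^s(X)\ge c\big/\limsup_{k\to\infty}\mathbb E(\kappa_k^{-1}).
\]
\end{lemma}

\begin{proof}
For each outcome and each $n$, let $\mu_n$ give the cylinder $I(w)$, $w\in A_1\times\cdots\times A_n$, the mass $q(w)^{-2s}/\Lambda_s(A_1,\ldots,A_n)$. Let $J=\bigcup_{a\in A}I(wa)$ be a block of order $k\le n$. By \eqref{cf}, \eqref{mult} and H\"older's inequality,
\[
\mu_n(J)\le\frac{16\,q(w)^{-2s}\sum_{a\in A\cap A_k}a^{-2s}}{\Lambda_s(A_1,\ldots,A_{k-1})\sum_{a\in A_k}a^{-2s}}
\le\frac{16\,(\#A_k)^{1-s}\big(q(w)^{-2}\sum_{a\in A}a^{-2}\big)^s}{\Lambda_s(A_1,\ldots,A_{k-1})\,\#A_k\,(\max A_k)^{-2s}}
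\le\frac{128\,|J|^s}{\kappa_k}.
\]
Only finitely many cylinders of each order ever receive mass. Along a subsequence, $\mathbb E\mu_n(I(w))$ therefore converges for every $w$, and the limits define a probability measure $\nu$ carried by $X$. For blocks of order $k$ we have $\nu(J)\le128\,\mathbb E(\kappa_k^{-1})|J|^s$. Blocks of bounded order and positive mass have lengths bounded away from zero, so only large $k$ matter at small scales. Now apply Lemma \ref{blocks} and the mass distribution principle.
\end{proof}

\section{Hausdorff dimension of $\FF_m(\Phi_1,\Phi_2)$}\label{S3}

We prove Theorem \ref{general}. Call $s\in(0,1)$ \emph{admissible} if it satisfies the condition in that theorem. By induction on $n$, both $L_n(s;k,z)$ and $Z_n(s;k,z)$ are non-decreasing in $z$ and non-increasing in $s$. Hence $R_k(s)$ is non-decreasing in $s$. As $N_i\le d_i$, the function $V_n(s)$ is non-increasing. So every positive number below an admissible number is admissible.

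Define
\begin{align*}
K_k&=\{y: a_i(y)\le M_{k+i-1}\text{ for all }i\ge1\},\\
G_n&=\{y\in K_n:(a_1(y),\ldots,a_m(y))\in\TT_n\}\qquad(n\in\NN),\\
F&=\{x\in K_1:T^{n-1}x\in G_n\text{ for infinitely many }n\in\NN\}.
\end{align*}
Then $F\subset\FF_m(\Phi_1,\Phi_2)$. Conversely, replacing sufficiently many initial partial quotients of a point of $\FF_m(\Phi_1,\Phi_2)$ by $1$ gives a point of $F$. Thus $\FF_m(\Phi_1,\Phi_2)$ is covered by countably many Lipschitz images of subsets of $F$. It suffices to study $F$.

\subsection{Upper bound}
Fix $0<s<t<1$. Let $K_k(z)$ be the subset of $K_k$ obtained by replacing the bounds $M_n$ by $L_n(s;k,z)$.

\begin{lemma}\label{tail}
We have $\HH^t_\infty(K_k\setminus K_k(z))\ll1/z$ and $\HH^t_\infty(K_k)\ll1/R_k(s)$.
\end{lemma}

\begin{proof}
Let $y\in K_k\setminus K_k(z)$, and let $n\ge k$ be the first index with $a_{n-k+1}(y)>L_n$. Then $L_n<M_n$, so $L_n^s\ge Z_{n-1}$. Also $y\in\psi_w((0,1/L_n))$ for some $w\in\seg{L_k}\times\cdots\times\seg{L_{n-1}}$. By \eqref{expo}, the $t$-volume of these intervals, for one such $n$, is at most
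\[
2^{-(t-s)(n-k-1)}\,\frac{Z_{n-1}}z\,L_n^{-s}\le\frac{2^{-(t-s)(n-k-1)}}z.
\]
Summing over $n$ gives the first bound.

The second bound is trivial if $R_k(s)=1$. Otherwise let $1\le z<R_k(s)$, so that $Z_n<1$ for some $n$. Covering $K_k(z)$ by cylinders of order $n-k+1$ gives $\HH^t_\infty(K_k(z))\le Z_n/z<1/z$. Thus $\HH^t_\infty(K_k)\ll1/z$, and we let $z\to R_k(s)$.
\end{proof}

\begin{lemma}\label{local}
For $n\in\NN$ we have $\HH^t_\infty(G_n)\ll V_n(s)$.
\end{lemma}

\begin{proof}
Let $C_l(j)$ be the smallest set of consecutive integers containing those $l$-th coordinates of elements of $\TT_n$ that lie in $[2^j,2^{j+1})$. Let $\dd\in\TT_n$ and $j_l=\lfloor\log_2d_l\rfloor$. We claim that $\#C_l(j_l)\le3N_l$. If $\delta_n>1/2$, then $\#C_l(j_l)\le d_l\le2N_l$. If $\delta_n\le1/2$, we use that all $l$-th coordinates lie in $[(1-\delta_n)M_{n+l},M_{n+l}]$. This interval contains at most $1+\delta_nM_{n+l}\le1+2\delta_nd_l$ integers, which proves the claim.

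Choose $i\in\{0,\ldots,m\}$ with $v_i(\dd,s)\le V_n(s)$, and put $i'=\min\{i,m-1\}$. Let $E(i;j_0,\ldots,j_{i'})$ be the set of $y$ with $a_{l+1}(y)\in C_l(j_l)$ for $l\le i'$, and also with $T^my\in K_{n+m}$ if $i=m$. It contains every point of $G_n$ that begins with $\dd$.

If $i<m$, cover this set by one block of order $i+1$ for each choice of the first $i$ partial quotients. If $i=m$, apply Lemma \ref{tail} inside each cylinder of order $m$. The resulting bounds for its $t$-content are, up to constants,
\[
\Big(\frac{N_i}{d_i^2}\Big)^t\prod_{l<i}\frac{N_l}{d_l^{2t}}\qquad\text{and}\qquad\frac1{R_{n+m}(s)}\prod_{l<m}\frac{N_l}{d_l^{2t}}
\]
respectively. Since $N_i/d_i^2\le1/d_i$, in both cases
\[
\HH^t_\infty\big(E(i;j_0,\ldots,j_{i'})\big)\ll v_i(\dd,s)(d_0\cdots d_{i'})^{-(t-s)}\le V_n(s)\,2^{-(t-s)(j_0+\cdots+j_{i'})}.
\]
Sum over the distinct tuples $(i;j_0,\ldots,j_{i'})$ that arise.
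\end{proof}

Suppose that $s$ is not admissible, and let $z\ge1$. By \eqref{expo} and Lemma \ref{local},
\[
\HH^t_\infty\{x\in K_1(z):T^{n-1}x\in G_n\}\ll2^{-(t-s)n}Z_{n-1}(s;1,z)V_n(s).
\]
This is summable over $n\in\NN$, so $\HH^t(F\cap K_1(z))=0$ by \eqref{BC}. Lemma \ref{tail} now gives $\HH^t_\infty(F)\ll1/z$. Letting $z\to\infty$ and then $t\downarrow s$, we obtain $\hdim F\le s$.

\subsection{Lower bound}
We first place a suitable product set inside $\TT_n$.

\begin{lemma}\label{box}
There is $c_0=c_0(m)>0$ with the following property. If $n\in\NN$ and $V_n(s)>0$, then $\TT_n$ contains a product $D_0\times\cdots\times D_{m-1}$ such that, for all $0<r\le s$,
\[
\Lambda_r(D_0,\ldots,D_{i-1})\,\omega(D_i)^r\ge c_0V_n(s)\quad(0\le i<m),\qquad
\Lambda_r(D_0,\ldots,D_{m-1})\ge c_0V_n(s)R_{n+m}(s).
\]
\end{lemma}

\begin{proof}
Let $\dd$ attain the maximum defining $V_n(s)$, and put $d_i'=\min\{2d_i,M_{n+i}\}$. Either $d_i'=M_{n+i}$ for all $i$, or $\prod d_i'\ge2\Phi_1(n)$. In both cases $(1-\delta_n/2)\prod d_i'\ge\Phi_1(n)$. Let
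\[
D_i=\N\cap\Big[\Big(1-\frac{\delta_n}{2m}\Big)d_i',\ d_i'\Big].
\]
By Bernoulli's inequality, $\prod D_i\subset\TT_n$. Moreover $\#D_i\ge N_i/(2m)$ and $\max D_i\le2d_i$. With \eqref{mult}, this gives the inequalities for $r=s$. Their left sides can only increase when $r$ decreases.
\end{proof}

The next lemma allows us to produce large products repeatedly.

\begin{lemma}\label{catchup}
Let $0<r<s<1$ with $s\ne1/2$. Let $k\in\N$, $z\ge1$ and $R_k(s)<z'<\infty$. Then $Z_n(r;k,z')\ge1$ for all $n\ge k-1$, and
\[
\lim_{n\to\infty}\frac{Z_n(r;k,z')}{Z_n(s;1,z)}=\infty.
\]
\end{lemma}

\begin{proof}
In this proof constants may depend on $k,z,z'$. Denote the sequences \eqref{greedy} by $L_n,Z_n$ for the data $(s;1,z)$, by $L_n^*,Z_n^*$ for $(s;k,z')$, and by $L_n',Z_n'$ for $(r;k,z')$. Put
\[
Y_n=z'\Lambda_s(\seg{L_k'},\ldots,\seg{L_n'}).
\]
We have $z'>R_k(s)$ and $L_n^*\le L_n'$. Together with \eqref{expo}, this gives
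\begin{equation}\label{chain}
1\le Z_n^*\le Y_n\le2^{-(s-r)(n-k)}Z_n'.
\end{equation}
Also $Z_n'\ge Z_n^*\ge1$. It remains to prove that $Z_n\ll Y_n$.

Let $J=\{n\ge k:L_n'<L_n\}$. For $n\in J$ we have $L_n'<M_n$, and so
\begin{equation}\label{free}
L_n'\ge(Z_{n-1}')^{1/r}\ge\big(2^{(s-r)(n-1-k)}Y_{n-1}\big)^{1/r}.
\end{equation}
By \eqref{mult}, $Z_n$ is at most a constant times the sum obtained from $Y_n$ by raising $L_i'$ to $L_i$ for all $i\in J$, $i\le n$. If $s>1/2$, then $\sum_{i\in J}(L_i')^{1-2s}<\infty$ by \eqref{free}, and Lemma \ref{raise} gives $Z_n\ll Y_n$. The same lemma gives this bound if $s<1/2$ and $J$ is finite.

Suppose, for a contradiction, that $s<1/2$ and that $J=\{n_1<n_2<\cdots\}$ is infinite. Put
\[
y_j=\log Y_{n_j-1},\qquad u_j=\max\Big\{0,\log\frac{Z_{n_j-1}}{Y_{n_j-1}}\Big\},\qquad p_j=\log\frac{Y_{n_j-1}}{Z^*_{n_j-1}}.
\]
By \eqref{chain}, $0\le p_j\le y_j$. From \eqref{greedy},
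\[
\log L_{n_j}\le\frac{y_j+u_j}s+\log2,\qquad \log L^*_{n_j}\le\frac{y_j-p_j}s+\log2\le\frac{y_j-p_j}r+\log2.
\]
Combining these with \eqref{free}, we find a sequence $e_j\to\infty$ such that
\begin{equation}\label{two}
0<\log\frac{L_{n_j}}{L'_{n_j}}\le\frac{u_j}s-\Big(\frac1r-\frac1s\Big)y_j-e_j,\qquad\quad
\log\frac{L'_{n_j}}{L^*_{n_j}}\ge\frac{p_j}r+e_j.
\end{equation}
Choose $j_0$ so that $e_j\ge C_s/(1-2s)+1/r$ for $j\ge j_0$. For such $j$, the first part of \eqref{two} yields
\begin{equation}\label{behind}
u_j\ge(s/r-1)\,y_j\ge(s/r-1)\,p_j.
\end{equation}

Put $\theta=(1-2s)/s$ and $\theta'=(1-2s)/r>\theta$. Raise $L'_{n_i}$ to $L_{n_i}$, one index at a time. Lemma \ref{raise} and \eqref{two} give, for $j\ge j_0$,
\[
u_j\le C+\sum_{i<j}\Big((1-2s)\log\frac{L_{n_i}}{L'_{n_i}}+C_s\Big)\le C'+\theta\sum_{j_0\le i<j}u_i.
\]
Next pass from $Z^*_{n_j-1}$ to $Y_{n_j-1}$ by raising each $L_n^*$ to $L_n'$. No step decreases the sum. Keeping only the steps $n=n_i$ with $j_0\le i<j$, we get
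\[
p_j\ge\sum_{j_0\le i<j}\Big((1-2s)\log\frac{L'_{n_i}}{L^*_{n_i}}-C_s\Big)\ge\theta'\sum_{j_0\le i<j}(1+p_i).
\]
By induction, $u_j\le C'(1+\theta)^{j-j_0}$ and $1+p_j\ge(1+\theta')^{j-j_0}$. As $\theta'>\theta$, this contradicts \eqref{behind} for large $j$.
\end{proof}

\subsection{The Cantor subset}
Let $s\ne1/2$ be admissible, and let $0<r<s$. Choose $z$ and an infinite set $\NN'\subset\NN$ on which $Z_{n-1}(s;1,z)V_n(s)$ is bounded away from zero. For $n\in\NN'$ we have $V_n(s)>0$, and hence $R_{n+m}(s)<\infty$. We construct sets $A_i$ for Lemma \ref{mass}, which we use with the exponent $r$.

Pick $n_0\in\NN'$, put $k_0=n_0+m$, and let $A_i=\{1\}$ for $i<k_0$. Choose $\varepsilon>0$ so that the inequality
\begin{equation}\label{induct}
\Lambda_r(A_1,\ldots,A_{k_j-1})\ge2\varepsilon R_{k_j}(s)
\end{equation}
holds for $j=0$. Suppose that the $A_i$ with $i<k_j$ have been chosen and satisfy \eqref{induct}. Let $L_i',Z_i'$ be the sequences \eqref{greedy} for the data $(r;k_j,2R_{k_j}(s))$. By Lemma \ref{catchup}, there is $n\in\NN'$ with $n>k_j$ and
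\[
c_0Z'_{n-1}V_n(s)\ge32.
\]
Put $A_i=\seg{L_i'}$ for $k_j\le i<n$. Let $A_n\times\cdots\times A_{n+m-1}$ be the product given by Lemma \ref{box}, and put $k_{j+1}=n+m$.

By \eqref{mult} and \eqref{induct},
\[
\Lambda_r(A_1,\ldots,A_{i-1})\ge\varepsilon Z'_{i-1}/4\qquad(k_j\le i\le n).
\]
For $k_j\le i<n$ we have $Z'_{i-1}\ge1$, so $\omega(A_i)^r=(L_i')^{-r}\ge1/(2Z'_{i-1})$. Hence $\kappa_i\ge\varepsilon/8$. For $n\le i<n+m$, Lemma \ref{box} and \eqref{mult} give
\[
\kappa_i\ge\frac{\varepsilon}{16}\,c_0Z'_{n-1}V_n(s)\ge2\varepsilon.
\]
In the same way $\Lambda_r(A_1,\ldots,A_{n+m-1})\ge2\varepsilon R_{n+m}(s)$, which is \eqref{induct} for $j+1$.

\subsection{Conclusion}
We have obtained $\inf_i\kappa_i>0$, and every $x$ with $a_i(x)\in A_i$ for all $i$ belongs to $F$. By Lemma \ref{mass}, $\HH^r(F)>0$. Hence $\hdim F\ge s$ for every admissible $s\ne1/2$. Omitting $1/2$ does not change the supremum of the admissible numbers. Together with the upper bound, this proves Theorem \ref{general}. \qed

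\section{Hausdorff dimension of $\FF(\Phi_1,\Phi_2)$}\label{S4}

From now on $m=2$ and $M_n\to\infty$. Fix $s\in(0,1)$, and take $H,\rho,c$ from Lemma \ref{growth}. If $z\ge H/c$, then induction on $n$ gives $L_n(s;k,z)\ge M_n'$ and $Z_n(s;k,z)\ge H\rho^{n-k+1}$. Consequently
\begin{equation}\label{bounded}
\sup_kR_k(s)<\infty,\qquad\text{and}\qquad L_n(s;1,z)\to\infty\ \text{ for all large }z.
\end{equation}
We compare $V_n$ with $W_n$, and then $Z_n$ with $\Gamma_n$.

\begin{lemma}\label{VW}
For $n\in\NN$ we have $V_n(s)\asymp W_n(s)$.
\end{lemma}

\begin{proof}
Write $\phi=\Phi_1(n)$. By \eqref{bounded} and $N_1\ge N_1^s$, we have $v_2\gg v_1$. So $V_n(s)\asymp\max_{\dd}\min\{v_0,v_1\}$. For every $\dd\in\TT_n$,
\begin{equation}\label{geo}
v_0\le d_0^{-s},\qquad v_1\le d_0^{1-s}\phi^{-s},\qquad \min\{v_0,v_1\}\le v_0^{1-s}v_1^s\le\phi^{-s^2}.
\end{equation}

Suppose that $\delta_n\le1/2$. Then $\phi\asymp M_nM_{n+1}$. Every $\dd\in\TT_n$ has $d_0\asymp M_n$, $d_1\asymp M_{n+1}$, $N_0\asymp\alpha_nM_n$ and $N_1\asymp\beta_nM_{n+1}$. Thus $v_0$ and $v_1$ are comparable to the second and third terms of $W_n(s)$. By \eqref{geo}, including the first term changes the minimum by at most a constant factor.

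Suppose that $\delta_n>1/2$, so that $\alpha_n\asymp\beta_n\asymp1$. Since $\phi/M_{n+1}\le d_0\le M_n$, the bounds \eqref{geo} give $V_n(s)\ll W_n(s)$. Conversely, let $x$ be the point of $[\phi/M_{n+1},M_n]$ nearest to $\phi^s$. Then $1\le x\le\phi$, and $\dd=(\lceil x\rceil,\lceil\phi/x\rceil)$ belongs to $\TT_n$. For this $\dd$,
\[
\min\{v_0,v_1\}\asymp\min\{x^{-s},x^{1-s}\phi^{-s}\}.
\]
The right side equals $\phi^{-s^2}$, $(M_{n+1}/\phi)^s$ or $M_n^{1-s}\phi^{-s}$, according as $x=\phi^s$, $x>\phi^s$ or $x<\phi^s$. In each case it is at least $W_n(s)$.
\end{proof}

\begin{lemma}\label{ZG}
Let $r<s<t$ all lie in $(0,1/2)$, or all lie in $(1/2,1)$. If $z$ is large enough, then $\Gamma_n(t)\le Z_n(s;1,z)\le\Gamma_n(r)$ for all large $n$.
\end{lemma}

\begin{proof}
In $(1/2,1)$ this follows from \eqref{press}, \eqref{bounded} and the strict monotonicity of $\PP$.

For the other range we use the following observation. Let $0<\theta<\theta'$, and let $x_n,y_n\to\infty$ satisfy
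\[
x_n-x_{n-1}=\min\{\log M_n,(\theta'+o(1))x_{n-1}\},\qquad y_n-y_{n-1}=\min\{\log M_n,(\theta+o(1))y_{n-1}\}.
\]
Then $\lambda=\limsup y_n/x_n$ is at most $1$. Indeed, fix $\tau\in(\theta/\theta',1)$. For large $n$,
\[
\frac{y_n-y_{n-1}}{x_n-x_{n-1}}\le\max\Big\{1,\ \tau\,\frac{y_{n-1}}{x_{n-1}}\Big\}.
\]
Hence $y_n/x_n\le\max\{1,y_{n-1}/x_{n-1}\}$, so $\lambda$ is finite. The Stolz--Ces\`aro inequality gives $\lambda\le\max\{1,\tau\lambda\}$, and therefore $\lambda\le1$.

For $u<1/2$, the sequence $\ell_n(u)=\log\Gamma_n(u)/(1-2u)$ tends to infinity and satisfies this recursion with the coefficient $1/u-2$. Let $\ell_n^*=\log(L_1\cdots L_n)$, where $L_i=L_i(s;1,z)$. By \eqref{mult} and \eqref{bounded},
\[
\log Z_n=(1-2s)\ell_n^*+O(n)=(1-2s+o(1))\ell_n^*.
\]
So $\ell_n^*$ satisfies the recursion with the coefficient $1/s-2$. The observation gives $\ell_n(t)\le(1+o(1))\ell_n^*$ and $\ell_n^*\le(1+o(1))\ell_n(r)$. Since $1-2t<1-2s<1-2r$, the lemma follows.
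\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Recall that $V_n$ is non-increasing. Suppose that $t$ satisfies the condition of Theorem \ref{explicit}. By Lemmas \ref{VW} and \ref{ZG}, every $s<t$ close to $t$ is admissible. Conversely, suppose that $s\ne1/2$ is admissible. We may enlarge $z$, and the same lemmas show that every $r<s$ close to $s$ satisfies the condition of Theorem \ref{explicit}. Hence the two suprema agree, and Theorem \ref{general} applies.
\end{proof}

\section{Hausdorff measure of $\FF(\Phi_1,\Phi_2)$}\label{S5}

We prove Theorem \ref{measure}. Fix $s\in(1/2,1)$ and omit it from $\Sigma_n(s)$ and $W_n(s)$. By \eqref{mult}, the sum of $q(w)^{-2s}$ over $\N^n$ is comparable to $e^{n\PP(s)}$. If $\sum M_n^{1-2s}<\infty$, Lemma \ref{raise} therefore gives $\Sigma_n\asymp e^{n\PP(s)}$. This is the last assertion of the theorem.

\subsection{The convergence case}
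We claim that $\HH^s_\infty(G_n)\ll W_n$. Write $\phi=\Phi_1(n)$. For $y\in G_n$, the first two partial quotients $a,a'$ satisfy
\[
a\ge\phi/M_{n+1},\qquad a'\ge\phi/a,\qquad(1-\delta_n)M_n\le a\le M_n,\qquad(1-\delta_n)M_{n+1}\le a'\le M_{n+1}.
\]
Use the first two conditions if $\delta_n>1/2$, and the last two if $\delta_n\le1/2$. We find that $G_n$ has diameter $\ll\alpha_nM_{n+1}/\phi$, and that its part with a given $a$ has diameter $\ll\beta_n/(a\phi)$. Also, the sum of $a^{-s}$ over the possible $a$ is $\ll\alpha_nM_n^{1-s}$.

Covering $G_n$ by one interval, or by one interval for each $a$, gives the second and third terms of $W_n$. For the first term, use one interval for each $a\le\phi^s$, together with $(0,\phi^{-s})$. The $s$-volume of this cover is $\ll\phi^{s(1-s)}\phi^{-s}+\phi^{-s^2}=2\phi^{-s^2}$. This proves the claim.

It follows that $\HH^s_\infty\{x\in K_1:T^{n-1}x\in G_n\}\ll\Sigma_{n-1}W_n$. If the series converges, then $\HH^s(F)=0$ by \eqref{BC}, and so $\HH^s(\FF(\Phi_1,\Phi_2))=0$.

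\subsection{The divergence case}
Fix an integer $\gamma>1/(2s-1)$. We shall choose finite non-empty sets $\II_1,\II_2,\ldots\subset\NN$ with $\min\II_{j+1}\ge\max\II_j+2$. Put $\sigma_j=\sum_{n\in\II_j}\Sigma_{n-1}W_n$. Let $n_0=0$, and let $n_j\in\II_j$, $j\ge1$, be independent random variables with
\[
\mathbb P(n_j=n)=\Sigma_{n-1}W_n/\sigma_j.
\]
For $j\ge1$, let $A_{n_j}\times A_{n_j+1}\subset\TT_{n_j}$ be the product given by Lemma \ref{box}. Call every other index $k$ \emph{free}, and put
\[
A_k=\big\langle\min\{M_k,(k-n_j)^\gamma\}\big\rangle\qquad\text{if $k$ is free and }n_j<k<n_{j+1}.
\]
The set $X$ of Lemma \ref{mass} is contained in $F$. So it suffices to arrange that $\mathbb E(\kappa_k^{-1})\to0$.

There is $c_1>0$, independent of the sets $\II_j$ and of the outcome, such that
\begin{equation}\label{kappa}
\kappa_k\ge c_1^{\,j+1}\,\Sigma_{k-1}\,W_{n_1}\cdots W_{n_j}\,(1+k-n_j)^{-\gamma}\qquad(n_j\le k<n_{j+1}).
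\end{equation}
To see this, use \eqref{mult} to cut $A_1,\ldots,A_{k-1}$ into at most $2j+1$ pieces, namely runs of free indices and pairs $A_{n_i},A_{n_i+1}$. Compare each piece with the corresponding piece of $\seg{M_1},\ldots,\seg{M_{k-1}}$, as follows.
\begin{itemize}
\item A run of free indices loses only a constant factor. This follows from Lemma \ref{raise}, because $\sum_ii^{\gamma(1-2s)}<\infty$.
\item A complete pair has sum $\gg W_{n_i}$, by Lemmas \ref{box} and \ref{VW}. The piece it is compared with has sum at most $\zeta(2s)^2$.
\item If $k$ is not free, the last pair is incomplete. Its sum times $\omega(A_k)^s$ is $\gg W_{n_j}$ by the same lemmas. If $k$ is free, then $\omega(A_k)^s\ge(k-n_j)^{-\gamma}$.
\end{itemize}
The product of the sums of the comparison pieces is at least $\Sigma_{k-1}$, and \eqref{kappa} follows.

By Lemma \ref{growth} and \eqref{mult}, $\Sigma_{k-1}\gg\rho^{k-n}\Sigma_{n-1}$ for $k\ge n\ge1$. Put
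\[
f(i)=(1+i)^\gamma\rho^{-i},\qquad Q_j=c_1^{-j}\prod_{i<j}\max_{n\in\II_i}W_n^{-1}.
\]
Then \eqref{kappa} gives $\kappa_k^{-1}\ll f(k)$ for $k<n_1$, and
\[
\kappa_k^{-1}\ll\frac{Q_j\,f(k-n_j)}{\Sigma_{n_j-1}W_{n_j}}\qquad(j\ge1,\ n_j\le k<n_{j+1}).
\]
The number $Q_j$ depends only on $\II_1,\ldots,\II_{j-1}$. Since the series diverges, we can choose the $\II_j$ successively so that $\sigma_j\ge jQ_j$. Taking expectations,
\[
\mathbb E(\kappa_k^{-1})\ll f(k)+\sum_{j\ge1}\frac1j\sum_{n\in\II_j,\ n\le k}f(k-n).
\]
The sets $\II_j$ are finite and disjoint, and $\sum_if(i)<\infty$. So the right side tends to zero. By Lemma \ref{mass}, $\HH^s(F)=\infty$. \qed

\section{Proofs of the propositions}\label{S6}

\subsection{Proof of Proposition \ref{Prop1}}
We have $M_n=B^ne^{o(n)}$. Along $\NN$ this gives $\beta_n=\alpha_ne^{o(n)}$. It also gives $\Phi_1(n)=B^{2n}e^{o(n)}$ along $\NN$, because $B_1=B^2$ and $\Phi_1(n)\le M_nM_{n+1}$. Up to factors $e^{o(n)}$, the three terms of $W_n(s)$ are therefore
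\[
B^{-2s^2n},\qquad\alpha_n^sB^{-sn},\qquad\alpha_n^{1+s}B^{-(3s-1)n}.
\]
For $1/2<s<1$ we have $3s-1\ge\max\{s,2s^2\}$, so the third is the smallest. Hence
\[
\limsup_{n\in\NN}\frac1n\log\big(\Gamma_{n-1}(s)W_n(s)\big)=\PP(s)-(3s-1)\log B-(1+s)\log\Delta.
\]
The right side is strictly decreasing and has a unique zero in $(1/2,1]$. By Theorem \ref{explicit}, this zero is the dimension.

As $\Delta$ increases from $1$ to $B$, the zero decreases continuously from $g_{B^2,B}$ to $s_{B^4}$. Every $\Delta\in[1,B]$ occurs: take $\Phi_2(n)=B^n$ and $\Phi_1(n)=(1-\frac12\Delta^{-n})M_nM_{n+1}$ for large $n$. \qed

\subsection{Proof of Proposition \ref{Prop2}}
By Theorem \ref{known}, the dimension is at most $1/(1+b)\le1/2$. So only $s<1/2$ need be considered in Theorem \ref{explicit}.

We begin with two simplifications. Put $S_n=\log(M_1\cdots M_n)$ and $\xi=\limsup(\log M_{n+1})/S_n$. Then
\begin{equation}\label{full}
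\Gamma_n(s)\le\Gamma e^{(1-2s)S_n}.
\end{equation}
If $s<1/(2+\xi)$, we can choose $\Gamma$ so large that $M_n^s\le\Gamma e^{(1-2s)S_{n-1}}$ for all $n$. By induction, equality then holds in \eqref{full} for all $n$. Theorem \ref{explicit} permits this choice of $\Gamma$.

Next let
\[
W_n^\circ(s)=\min\big\{\alpha_n^sM_n^{-s},\ \alpha_n\beta_n^sM_n^{1-2s}M_{n+1}^{-s}\big\}.
\]
Taking a weighted geometric mean as in \eqref{geo} gives $W_n^\circ(s)\le(M_nM_{n+1})^{-s^2}$. Hence, for $n\in\NN$,
\begin{equation}\label{circ}
W_n(s)\ge W_n^\circ(s),\qquad\text{and}\qquad W_n(s)\le2W_n^\circ(s)\ \text{ if }\delta_n\le1/2.
\end{equation}

(i) Denote the claimed value by $h(\eta)$. The function $h$ is non-increasing, and $h(0)=1/(1+b)$. Here $S_{n-1}\sim(\log M_n)/(b-1)$, so $\xi=b-1$.

Consider a subsequence of $\NN$ along which $\log(1/\delta_n)/\log M_n\to\eta'\in[0,\infty]$. Write $\eta_1=\min\{\eta',1\}$ and $\eta_2=\min\{\eta',b\}$. Along this subsequence,
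\[
\frac{(1-2s)S_{n-1}+\log W_n^\circ(s)}{\log M_n}\longrightarrow\frac{1-2s}{b-1}-\max\big\{s(1+\eta_1),\ \eta_1+s\eta_2+sb-(1-2s)\big\}.
\]
The limit is strictly decreasing in $s$. It vanishes at
\[
\min\Big\{\frac1{b+1+(b-1)\eta_1},\ h(\eta')\Big\}=h(\eta'),
\]
where the equality holds because $(b-(b-1)\eta_1)(b+1+(b-1)\eta_1)\le b(b+1)$.

Take $\eta'=\eta$ and $s<h(\eta)$. Equality in \eqref{full}, together with \eqref{circ}, shows that the dimension is at least $s$. So it is at least $h(\eta)$, which settles the case $\eta=0$. If $\eta>0$, then $\delta_n\to0$ along $\NN$, and every subsequential limit $\eta'$ is at least $\eta$. By \eqref{full} and \eqref{circ}, $\Gamma_{n-1}(s)W_n(s)\to0$ along $\NN$ whenever $h(\eta)<s<1/2$. This gives the upper bound.

(ii) Let $d\in[0,1/(1+b)]$, so that $1/d-2\in[b-1,\infty]$. We construct a pair of functions for which the dimension is $d$. Put
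\[
\xi_n=n^{-1/2}+\begin{cases}\min\{1/d-2,\,n\}&\text{if $n$ is a square},\\ b-1&\text{otherwise}.\end{cases}
\]
Let $M_1=1$, $M_2=2$, and $M_{n+1}=\lceil e^{\xi_nS_n}\rceil$ for $n\ge2$. Define $\Phi_2(n)=M_{n+1}+1$. Let $\Phi_1(n)=M_nM_{n+1}/2$ if $n$ is a square, and $\Phi_1(n)=2M_nM_{n+1}$ otherwise. Then $\NN$ is the set of squares, and $\delta_n=1/2$ on $\NN$.

Since $S_{n+1}\ge(1+n^{-1/2})S_n$, we have $S_n\gg e^{\sqrt n}$ for $n\ge2$. It follows that $\log M_{n+1}\sim\xi_nS_n$ and
\[
\log S_n=\sum_{k<n}\log(1+\xi_k)+O(1)=n\log b+o(n).
\]
Hence $B_1=B_2=\infty$ and $b_1=b_2=b$, and all four exponents exist as limits. Moreover $\xi=1/d-2$, and $(\log M_{n+1})/S_n\to\xi$ along $\NN$.

If $s<d$, choose $\Gamma$ as described after \eqref{full}. Then \eqref{circ} gives, on $\NN$,
\[
\Gamma_{n-1}(s)W_n(s)\gg\min\{\Gamma_{n-1}(s)M_n^{-s},\ \Gamma_n(s)M_{n+1}^{-s}\}\ge1.
\]
If $d<s<1/2$, then $\Gamma_{n-1}(s)W_n(s)\le2\Gamma e^{(1-2s)S_n}M_{n+1}^{-s}\to0$ along $\NN$. By Theorem \ref{explicit}, the dimension is $d$. \qed

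\end{document}
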